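\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}

\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\bangle#1{{\langle #1 \rangle}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}

\title[Free actions on toric hypersurfaces]{Free actions of finite groups on non-degenerate toric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Serre, every finite group acts freely on a smooth
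complete intersection of large codimension in a projective space.
We show that one equation is enough if the ambient space is allowed
to be toric: every finite group acts freely on a smooth, projective,
simply connected, non-degenerate toric hypersurface.
The main step is to construct, for any finite group, an action on a
projective toric variety which is free away from finitely many points.
\end{abstract}

\maketitle

\section{Introduction}

The classical way to obtain projective manifolds with a given finite
fundamental group $G$ is to let $G$ act on a simple ambient
variety~$Z$ and to impose general invariant equations until their
zero set avoids the \emph{non-free locus}
$$
Z^{\mathrm{nf}}
\ := \
\{z \in Z; \ G_z \ne 1\}.
$$
Serre~\cite{Se} showed in this manner that every finite group acts
freely on a smooth complete intersection in some $\PP^n$.
The number of equations has to exceed the dimension of
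$Z^{\mathrm{nf}}$, and that dimension is usually large.
For instance, an involution of $\PP^n$ fixes a linear subspace of
dimension at least $(n-1)/2$.
A single ample equation suffices precisely when $Z^{\mathrm{nf}}$ is
finite, in other words, when the action is \emph{pseudofree}.
On $\PP^n$, this requires all prime divisors of $\vert G \vert$ to be
greater than~$n$.

Toric ambient varieties offer more room, and free actions on their
hypersurfaces have been studied mainly for Calabi--Yau threefolds.
Batyrev and Kreuzer~\cite{BK} treat the subgroups of the acting torus
and obtain cyclic groups of order $2$, $3$ and~$5$.
Braun~\cite{Br} found three non-abelian groups of order $24$ acting
freely on the hypersurface given by the $24$-cell, and a systematic
search for small Picard numbers is carried out in~\cite{BLS}.
Pseudofree actions are known to be very restricted on spheres,
see~\cite{Ku,Ed}; for rational surfaces we refer to~\cite{Zh}.

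This leaves the question of which finite groups can act freely on a
smooth toric hypersurface at all, with no condition on the dimension
or the canonical class.
We know of no earlier result for general groups.
The answer given here is that all finite groups occur.

We work over $\CC$.
An action of a finite group on a toric variety $Z$ is called
\emph{monomial} if it leaves the open torus $\TT \subseteq Z$
invariant.
Every group element then acts on $\TT$ as a group automorphism
followed by a translation.
Our first result provides the ambient varieties.

\begin{theorem}
\label{thm:ambient}
Let $G$ be a non-trivial finite group and $n \ge \vert G \vert^3$.
Then there is an $n$-dimensional projective toric variety $Z$ with a
monomial $G$-action which is free outside the finitely many torus
fixed points of~$Z$.
\end{theorem}

Recall that a finite group acting linearly and freely on
$\CC^n \setminus \{0\}$ has only cyclic abelian subgroups~\cite{Wo}.
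For toric singularities, no restriction of this kind remains.

\begin{corollary}
\label{cor:affine}
Every finite group acts monomially on an affine toric variety of
positive dimension, fixing one point and acting freely on the
complement of that point.
\end{corollary}

The second result is the hypersurface version of Serre's theorem.
Non-degeneracy is meant in the sense of Khovanskii~\cite{Kh};
see Reminder~\ref{rem:nondeg}.

\begin{theorem}
\label{thm:hypersurface}
Let $G$ be a non-trivial finite group and $n \ge 2\vert G \vert^3$.
Then there are a smooth projective toric variety $Z'$ of dimension~$n$
with a monomial $G$-action and a $G$-invariant non-degenerate Laurent
polynomial $f$ such that
$$
Y' \ := \ \overline{V(f)} \ \subseteq \ Z'
$$
is smooth and simply connected and $G$ acts freely on $Y'$.
In particular, $Y'/G$ is a projective manifold with fundamental
group~$G$.
\end{theorem}

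We comment on the method and on the scope of these statements.

\begin{remark}
Every finite group acts freely on some torus; this is essentially the
theorem of Auslander and Kuranishi on flat manifolds~\cite{AK}.
The difficulty in Theorem~\ref{thm:ambient} is to control the
boundary.
We translate it into a condition on the edges of the fixed slices of
an invariant polytope, which has a real and a $p$-adic part.
The real part is achieved by replacing edges having a large stabilizer
with thin spindles.
This leaves an open set of choices for the vertices, in which we
achieve the $p$-adic part by weak approximation.
\end{remark}

\begin{remark}
In general, the variety $Z$ of Theorem~\ref{thm:ambient} has to be
singular, and the nef and big divisor $Y' \subseteq Z'$ of
Theorem~\ref{thm:hypersurface} cannot be chosen ample.
The smallest group for which Proposition~\ref{prop:smooth} shows this
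is $\ZZ/3\ZZ \times (\ZZ/2\ZZ)^2$.
\end{remark}

\begin{remark}
The construction gives no control on the canonical class of $Y'$.
In particular, we do not decide which finite groups act freely on
Calabi--Yau hypersurfaces.
\end{remark}

\tableofcontents

\section{Background on monomial actions}

Here we fix the notation and give a polyhedral criterion for a
monomial action to be pseudofree.
For the basic toric geometry used below, see~\cite{CLS}.

Let $M$ be a lattice with dual lattice $N$ and let a finite group $G$
act on the variety $\TT = \Spec \CC[M]$.
The units of $\CC[M]$ are the non-zero multiples of the
characters~$\chi^m$.
Hence there is a linear action of $G$ on $M$ such that
$$
g \cdot \chi^m \ \in \ \CC^* \chi^{gm},
\qquad
g \in G, \ m \in M.
$$
We fix a $G$-invariant scalar product $\bangle{\,,\,}$ on $M_\QQ$ and
write $\vert \ \vert$ for the associated norm on~$M_\RR$.
For a subgroup $H \subseteq G$, averaging over $H$ is the orthogonal
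projection $\pi_H$ onto the fixed space $M_\QQ^H$.
We set
$$
W_H \ := \ \ker(\pi_H),
\qquad\qquad
M_\QQ \ = \ M_\QQ^H \oplus W_H.
$$
Note that $K \subseteq H$ implies $W_K \subseteq W_H$.
By a \emph{prime subgroup} we mean a subgroup of prime order.

\begin{definition}
Let $C \subseteq G$ be a subgroup of prime order $p$.
A vector $m \in M^C$ is \emph{$C$-twisted} if the eigenfunction
$\chi^m$ is not $C$-invariant.
A vector subspace of $M_\QQ$ is \emph{$C$-twisted} if it contains a
$C$-twisted vector.
\end{definition}

The vectors of $M^C$ which are not $C$-twisted form a subgroup of
index $1$ or $p$.
Moreover, if $m$ is $C$-twisted, then $gm$ is $gCg^{-1}$-twisted.

\begin{reminder}
\label{rem:polytope}
Let $B \subseteq M_\RR$ be a full-dimensional polytope with rational
vertices.
Its normal fan defines a projective toric variety $Z(B)$, whose torus
orbits $O(F)$ correspond to the faces $F$ of $B$.
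If $m \in M$ is parallel to $F$, then $\chi^m$ is regular and non-zero
at every point of $O(F)$.
If $B$ is $G$-invariant, then the action of $G$ on $\TT$ extends to
$Z(B)$ and we have $g \cdot O(F) = O(gF)$.
In this case, for a subgroup $H \subseteq G$, we consider the
\emph{fixed slice}
$$
B^H \ := \ B \cap M_\RR^H \ = \ \pi_H(B).
$$
It is a full-dimensional polytope in $M_\RR^H$.
\end{reminder}

\begin{proposition}
\label{prop:criterion}
Let $B \subseteq M_\RR$ be a full-dimensional $G$-invariant polytope
with rational vertices.
Assume that every prime subgroup $C \subseteq G$ satisfies the
following.
\begin{enumerate}
\item
We have $M^C \ne 0$ and every edge of $B^C$ is an edge of $B$.
\item
For every edge $[m,m']$ of $B^C$, the line $\QQ(m-m')$ is $C$-twisted.
\end{enumerate}
Then $G$ acts freely on the complement of the torus fixed points
of $Z(B)$.
\end{proposition}

\begin{proof}
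Let $z \in O(F)$ be fixed by a prime subgroup $C$.
Then $F$ is $C$-invariant.
Thus $F \cap B^C$ is a face of $B^C$ containing the average $b$ of the
vertices of $F$, and $b$ lies in the relative interior of $F$.

Suppose that $F \cap B^C$ has positive dimension.
Then it contains an edge of $B^C$, and (ii) provides a $C$-twisted
vector $m$ parallel to $F$.
As $C$ multiplies $\chi^m$ by a non-trivial character, $\chi^m$ cannot
be regular and non-zero at the fixed point~$z$.
This contradicts Reminder~\ref{rem:polytope}.

Consequently, $b$ is a vertex of $B^C$.
By~(i), it is an end point of an edge of~$B$ and hence a vertex
of~$B$.
We obtain $F = \{b\}$, and $z$ is a torus fixed point.
\end{proof}

\begin{example}
Let $C = \ZZ/5\ZZ$ act on $\PP^3$ with the weights $0,1,2,3$.
The action on~$M$ is trivial and $B^C = B$ is the standard simplex.
Its edge directions correspond to the functions $x_i/x_j$, none of
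which is invariant.
The quotients of general invariant quintics are the classical Godeaux
surfaces.
\end{example}

\section{Tori with many twisted subspaces}

From now on, $G$ is a non-trivial finite group.
We first specify the action on the torus and then study the twisting
condition in the $p$-adic topology.
The factors of types~(a) and~(b) below are toric versions of building
blocks familiar from the theory of flat manifolds;
compare~\cite{AK} and~\cite{HS}.

\begin{reminder}
\label{rem:coinduction}
Let a subgroup $H \subseteq G$ act on a torus $\TT'$.
Then $G$ acts by right translation of the argument on the
\emph{coinduced torus}
$$
\{\varphi \colon G \to \TT'; \
\varphi(hg) = h \cdot \varphi(g)
\text{ for all } h \in H, \, g \in G\}
\ \cong \
(\TT')^{[G:H]}.
$$
The identification is by evaluation at a system of coset
representatives containing $1$.
Evaluation at $1$ is an $H$-equivariant projection onto $\TT'$.
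So the coordinate ring of $\TT'$ embeds $H$-equivariantly into that of
the coinduced torus, with characters going to characters.
\end{reminder}

\begin{construction}
\label{constr:torus}
Let $\TT = \Spec \CC[M]$ be the product of the following tori with
$G$-action, where $\zeta_p$ denotes a primitive $p$-th root of unity.
\begin{enumerate}
\item[(a)]
For each subgroup $C$ of prime order $p$, take the torus coinduced
from $\CC^*$, on which a generator of $C$ acts as multiplication
by $\zeta_p$.
\item[(b)]
For each pair of subgroups $C \subseteq A$ with $C \cong \ZZ/p\ZZ$ and
$A \cong (\ZZ/p\ZZ)^2$, where $p$ is a prime, write $A = C \times C'$.
Take the torus coinduced from $(\CC^*)^p/\CC^*$, on which generators
of $C$ and $C'$ act by the commuting maps
$$
[x_i]_{i \in \ZZ/p\ZZ} \ \mapsto \ [\zeta_p^i x_i]_{i \in \ZZ/p\ZZ},
\qquad
[x_i]_{i \in \ZZ/p\ZZ} \ \mapsto \ [x_{i+1}]_{i \in \ZZ/p\ZZ}.
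$$
\item[(c)]
Take two copies of the torus $(\CC^*)^{\vert G \vert}$, on which $G$
permutes the coordinates as in the regular representation.
\item[(d)]
Take a torus of any dimension with the trivial action.
\end{enumerate}
With $\gamma := \vert G \vert \ge 2$, the factors of types (a), (b)
and (c) have total dimension at most
$$
\gamma \cdot \frac{\gamma}{2}
+ \gamma^2 \cdot \frac{\gamma}{4}
+ 2 \gamma
\ \le \
\gamma^3.
$$
Thus, by means of~(d), we can achieve any dimension $n \ge \gamma^3$.
\end{construction}

\begin{lemma}
\label{lem:torus}
The action of Construction~\ref{constr:torus} has the following
properties.
\begin{enumerate}
\item
The space $M_\QQ$ is $C$-twisted for every prime subgroup $C$.
\item
The space $W_A$ is $C$-twisted for every pair $C \subseteq A$ as
in~(b).
\item
We have $\dim M_\QQ^G \ge 2$, and
$\dim M_\QQ^K \ge \dim M_\QQ^H + 2$ for all subgroups
$K \subsetneq H$.
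\end{enumerate}
\end{lemma}

\begin{proof}
We use Reminder~\ref{rem:coinduction}.
The coordinate of $\CC^*$ in~(a) gives~(i).
The character lattice of $(\CC^*)^p/\CC^*$ in~(b) has no non-zero
$A$-fixed vector and therefore lies in $W_A$.
It is fixed pointwise by $C$, and $x_1/x_0$ is not $C$-invariant.
This gives~(ii).
The factors of type~(c) contribute $2[G:H]$ to the dimension of
$M_\QQ^H$, which gives~(iii).
\end{proof}

If $K$ contains $(\ZZ/p\ZZ)^2$, then no line in $M_\QQ^K$ is twisted
for all prime subgroups of~$K$, because a character of $K$ is trivial
on some subgroup of order $p$.
The following weaker condition can always be met, and it passes from a
group to its subgroups.

\begin{definition}
For a subgroup $K \subseteq G$ and a prime $p$, let $\Omega_p(K)$ be
the set of all non-zero $z \in M_\QQ^K$ such that $\QQ z + W_K$ is
$C$-twisted for every subgroup $C \subseteq K$ of order~$p$.
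\end{definition}

The set $\Omega_p(K)$ is invariant under multiplication by $\QQ^*$,
and we have $g\,\Omega_p(K) = \Omega_p(gKg^{-1})$ for every $g \in G$.

\begin{proposition}
\label{prop:omega}
Let $K \subseteq G$ be a subgroup and $p$ a prime.
\begin{enumerate}
\item
The set $\Omega_p(K)$ is open in $M_\QQ^K$ for the $p$-adic topology.
\item
Let $U \subseteq M_\QQ$ be a $K$-invariant subspace with $U^K \ne 0$
which is $C$-twisted for every subgroup $C \subseteq K$ of order $p$.
Then $U^K$ meets $\Omega_p(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(i), let $z \in \Omega_p(K)$ and let $C \subseteq K$ be of
order $p$.
Take a $C$-twisted vector $m = az + w$ with $a \in \QQ$ and
$w \in W_K$.
If $z' \in M_\QQ^K$ is $p$-adically close to~$z$, then there is an
integer $l$ prime to $p$ with $la(z'-z) \in pM^C$.
Hence
$$
l(az'+w) \ = \ lm + la(z'-z)
$$
is a $C$-twisted vector in $\QQ z' + W_K$.
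As there are only finitely many $C$, the assertion follows.

We turn to~(ii).
We may assume that $p$ divides $\vert K \vert$.
First suppose that the Sylow $p$-subgroups of $K$ have more than one
subgroup of order $p$.
Given $C \subseteq K$ of order $p$, choose a Sylow subgroup
$P \supseteq C$ of $K$.
There is a subgroup $C' \ne C$ of order $p$ in $P$ commuting
with~$C$: if $C$ is central in $P$, take any other one, and otherwise
take a central one.
By Lemma~\ref{lem:torus}~(ii), the space $W_{CC'} \subseteq W_K$ is
$C$-twisted.
Thus every non-zero vector of $U^K$ belongs to $\Omega_p(K)$.

In the remaining case, all subgroups of order $p$ are conjugate
in~$K$.
Fix one of them, say $C$, and a $C$-twisted vector $m \in U$.
Choose a non-zero $z \in U^K$ with $\pi_K(m) \in \QQ z$.
Then $\QQ z + W_K$ contains $m$.
Being $K$-invariant, this space is twisted for all conjugates of $C$
in~$K$.
\end{proof}

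\section{Invariant polytopes and their fixed slices}

In this section we prove Theorem~\ref{thm:ambient} and
Corollary~\ref{cor:affine}.
The lattice $M$ is that of Construction~\ref{constr:torus}.
Proposition~\ref{prop:edges} determines the edges of the fixed slices
for a whole family of invariant polytopes, and
Proposition~\ref{prop:arith} selects a member of this family for which
these edges are twisted.
We start with a covering of the sphere by small caps.

\begin{lemma}
\label{lem:caps}
Let a finite group $H$ act orthogonally on a Euclidean space
$E \ne 0$.
Then there are a finite $H$-invariant set $Q \subseteq E$ with
$1 < \vert q \vert \le 2$ for all $q \in Q$ and a number
$0 < \kappa \le 1$ such that the following holds, where
$$
\omega_q
\ := \
\{\xi \in E; \ \bangle{q,\xi} > \vert \xi \vert \}.
$$
\begin{enumerate}
\item
For every $\xi \in E$, there is a $q \in Q$ with
$\bangle{q,\xi} \ge (1+\kappa) \vert \xi \vert$.
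\item
For $q \in Q$ and $h \in H \setminus H_q$, we have
$\omega_q \cap \omega_{hq} = \emptyset$.
\item
For $q \in Q$, $\xi \in \omega_q$, $h \in H_q$ and
$h' \in H \setminus H_q$, we have
$\vert h\xi - \xi \vert < \vert h'\xi - \xi \vert$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $a \in E$, choose $0 < r \le 1$ with
$4r \le \vert ha-a \vert$ for all $h \notin H_a$, and set
$q := a/(1-r^2/2)$.
Then $H_q = H_a$, and a unit vector $\xi$ lies in $\omega_q$ if and
only if $\vert \xi - a \vert < r$.
This gives~(ii).
It also gives~(iii), because such a $\xi$ is moved less than $2r$ by
the elements of $H_a$ and more than $2r$ by all others.
Finitely many of the $\omega_q$ cover the unit sphere.
Let $Q$ be the union of the $H$-orbits of these $q$.
Then~(i) holds for small $\kappa$ by compactness.
\end{proof}

We call $Q$ a \emph{cap system} for the action of $H$ on $E$.
Fix a cap system $Q_0$ for $G$ on $M_\RR$.
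For each subgroup $H \ne 1$, we have $W_H \ne 0$ by
Lemma~\ref{lem:torus}~(iii), and we fix a cap system $Q_H$ for $H$ on
$W_H \otimes \RR$.
We take one $\kappa$ that works for all of these.
Observe that no element of $Q_H$ is fixed by the whole group~$H$.

\begin{construction}
\label{constr:index}
We define a finite $G$-set $V$, which will index the points spanning
our polytope, and a $G$-equivariant map $V \to M_\RR$, $x \mapsto q_x$.
Begin with $V = Q_0$ and $q_x = x$.
These elements are the \emph{roots}.
We call an ordered pair $(u,v)$ of elements of $V$ \emph{nested} if
$$
Gu \ \ne \ Gv,
\qquad\qquad
G_u \ \subseteq \ G_v.
$$
Now run through the composite numbers $k \le \vert G \vert$ in
decreasing order.
In step $k$, choose a representative $(u,v)$ of each $G$-orbit of
nested pairs with $\vert G_u \vert = k$.
The stabilizer of this pair is $H := G_u$.
Add to $V$ a new copy of the $G$-set $G \times_H Q_H$.
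For an element $x = [g,q]$ of this copy, set $q_x := gq$ and call $x$
a \emph{child} of the pair $(gu,gv)$.

The elements added in step $k$ have stabilizers of order less
than~$k$.
Hence they create no new nested pairs for this or an earlier step.
In the end, every nested pair $(u,v)$ with $\vert G_u \vert$ composite
has children.
They satisfy $G_x \subsetneq G_u$, and $x \mapsto q_x$ maps them
bijectively onto a cap system for $G_u$ on $W_{G_u} \otimes \RR$.

We attach to $x \in V$ a subspace $E_x \subseteq M_\RR$, a number
$\varepsilon_x > 0$ and a cone $\sigma_x \subseteq M_\RR$.
Write $\vert \xi \vert_x$ for the length of the orthogonal projection
of $\xi \in M_\RR$ to $E_x$.
For a root $x$, set
$$
E_x := M_\RR,
\qquad
\varepsilon_x := 1,
\qquad
\sigma_x := \{\xi \in M_\RR; \ \bangle{q_x,\xi} > \vert \xi \vert_x\}.
$$
For a child $x$ of $(u,v)$, set recursively
$$
E_x := W_{G_u} \otimes \RR,
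\qquad
\varepsilon_x := \frac{\kappa}{18} \, \varepsilon_u,
\qquad
\sigma_x := \{\xi \in \sigma_u; \ \bangle{q_x,\xi} > \vert \xi \vert_x\}.
$$
In the latter case, $E_x \subseteq E_u$ and thus
$\vert \xi \vert_x \le \vert \xi \vert_u$.
For all $g \in G$ and $x \in V$, we have
$\varepsilon_{gx} = \varepsilon_x$ and $\sigma_{gx} = g\sigma_x$.
\end{construction}

\begin{lemma}
\label{lem:cones}
Let $x,y \in V$.
\begin{enumerate}
\item
For $g \in G \setminus G_x$, we have
$\sigma_x \cap \sigma_{gx} = \emptyset$.
In particular, $\xi \in \sigma_x$ implies $G_\xi \subseteq G_x$.
\item
For $\xi \in \sigma_x$, $g \in G_x$ and $g' \in G \setminus G_x$,
we have $\vert g\xi - \xi \vert < \vert g'\xi - \xi \vert$.
\item
If $x \ne y$ and $\sigma_x \cap \sigma_y \ne \emptyset$, then $(x,y)$
or $(y,x)$ is nested.
\end{enumerate}
\end{lemma}

\begin{proof}
For roots, (i) and~(ii) hold by Lemma~\ref{lem:caps}.
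Let $x$ be a child of $(u,v)$ and assume both assertions for $u$.
Recall that $\sigma_x \subseteq \sigma_u$ and $G_x \subseteq G_u$.
If $g \notin G_u$ in~(i), or $g' \notin G_u$ in~(ii), then the
assertion follows from the one for~$u$.
Otherwise all group elements involved lie in $G_u$, which acts
trivially on the orthogonal complement of $E_x$.
Then we project to $E_x$ and apply Lemma~\ref{lem:caps} to the cap
system given by the children of $(u,v)$.

In~(iii), the orbits of $x$ and $y$ differ by~(i).
If there were $g \in G_x \setminus G_y$ and
$g' \in G_y \setminus G_x$, then (ii) would give two opposite strict
inequalities for any $\xi \in \sigma_x \cap \sigma_y$.
\end{proof}

\begin{definition}
\label{def:realization}
A \emph{realization} of $V$ is a $G$-equivariant map $V \to M_\RR$,
$x \mapsto m_x$, of the form
$$
m_x
\ = \
\begin{cases}
w_x, & x \text{ a root},
\\
\lambda_x m_u + (1-\lambda_x) m_v + w_x, & x \text{ a child of } (u,v),
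\end{cases}
$$
where $w_x \in E_x$ and $\lambda_x \in \RR$ satisfy $w_{gx} = gw_x$
and $\lambda_{gx} = \lambda_x$, and
$$
\vert w_x - \varepsilon_x q_x \vert \ < \ \frac{\kappa}{8} \, \varepsilon_x,
\qquad\qquad
\left\vert \lambda_x - \frac{1}{2} \right\vert \ < \ \frac{\kappa}{72}.
$$
The \emph{polytope} of the realization is
$B := \conv(m_x; \ x \in V)$.
For $\xi \in M_\RR$, we set
$$
\delta_x(\xi)
\ := \
\max_{m \in B} \, \bangle{m,\xi} - \bangle{m_x,\xi}
\ \ge \ 0.
$$
\end{definition}

So the children of $(u,v)$ turn the segment $[m_u,m_v]$ into a thin
spindle.
The polytope $B$ is $G$-invariant.
By Lemma~\ref{lem:caps}~(i), every $\xi \ne 0$ is positive on $m_x$
for some root $x$, and thus $B$ is full-dimensional.
The next lemma locates the directions in which a point $m_x$ is nearly
extremal.

\begin{lemma}
\label{lem:active}
Consider any realization of $V$.
Then, for all $x \in V$ and $\xi \in M_\RR$, we have
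$$
\delta_x(\xi) \ < \ \frac{\kappa}{2} \, \varepsilon_x \vert \xi \vert_x
\quad \Longrightarrow \quad
\xi \ \in \ \sigma_x.
$$
\end{lemma}

\begin{proof}
We argue by induction along Construction~\ref{constr:index}.
Write $s := \varepsilon_x \vert \xi \vert_x$ and omit the argument
$\xi$ of the functions $\delta$.
The assumption says $\delta_x < \kappa s/2$; in particular, $s > 0$.

Let $x$ be a child of $(u,v)$.
Both $\lambda_x$ and $1-\lambda_x$ exceed $1/3$.
Using $w_x \in E_x$ and $\vert q_x \vert \le 2$, we obtain
$$
\frac{\delta_u + \delta_v}{3}
\ \le \
\lambda_x \delta_u + (1-\lambda_x) \delta_v
\ = \
\delta_x + \bangle{w_x,\xi}
\ < \
\left( \frac{1}{2} + 2 + \frac{1}{8} \right) s
\ < \
3s.
$$
Hence $\delta_u < 9s \le \kappa \varepsilon_u \vert \xi \vert_u/2$,
and the induction hypothesis yields $\xi \in \sigma_u$.
By Lemma~\ref{lem:caps}~(i), there is a child $y$ of $(u,v)$ with
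$\varepsilon_x \bangle{q_y,\xi} \ge (1+\kappa)s$.
We have $\varepsilon_y = \varepsilon_x$ and $E_y = E_x$, and therefore
\begin{eqnarray*}
0 \ \le \ \delta_y
& = &
\delta_x + (\lambda_y - \lambda_x)(\delta_u - \delta_v)
+ \bangle{w_x - w_y, \xi}
\\
& < &
\frac{\kappa}{2} \, s + \frac{\kappa}{36} \cdot 9s
+ \frac{\kappa}{4} \, s + \varepsilon_x \bangle{q_x - q_y, \xi}
\\
& \le &
\varepsilon_x \bangle{q_x,\xi} - s.
\end{eqnarray*}
This means $\bangle{q_x,\xi} > \vert \xi \vert_x$, and we conclude
$\xi \in \sigma_x$.
If $x$ is a root, then we choose $y$ among the roots and use the last
estimate without the term involving $\lambda_y-\lambda_x$.
\end{proof}

\begin{proposition}
\label{prop:edges}
Let $B$ be the polytope of a realization of $V$ and $C \subseteq G$ a
prime subgroup.
Then every edge of $B^C$ is an edge of $B$, and it is of the form
$[m_u,m_v]$ for a nested pair $(u,v)$ with $G_u = C$.
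\end{proposition}

\begin{proof}
Let $S$ be an edge of $B^C$.
The vectors $\xi \in M_\RR^C$ taking their maximum on $B^C$ exactly
along $S$ form a non-empty open subset of a hyperplane of $M_\RR^C$.
By Lemma~\ref{lem:torus}~(iii), we find among them a $\xi \ne 0$ with
$G_\xi = C$.
Let $F$ be the face of $B$ along which $\xi$ is maximal.
Since $\bangle{\pi_C(m),\xi} = \bangle{m,\xi}$ for all $m$, the maxima
of $\xi$ on $B$ and $B^C$ agree.
Thus $F \cap M_\RR^C = S$.

We have $\vert \xi \vert_x > 0$ for all $x \in V$.
For roots this is clear, and for children it holds because $\xi$ is
not fixed by any group of composite order.
Now let $m_x \in F$.
Then $\delta_x(\xi) = 0$, and Lemma~\ref{lem:active} shows
$\xi \in \sigma_x$.
By Lemma~\ref{lem:cones}~(i), the group $C$ fixes $x$ and hence $m_x$.
As these points span $F$, we obtain $F = S$.
So $S$ is an edge of $B$.

Write $S = [m_u,m_v]$.
Then $\xi \in \sigma_u \cap \sigma_v$, and by
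Lemma~\ref{lem:cones}~(iii) we may assume that $(u,v)$ is nested.
We have seen that $H := G_u$ contains $C$.
Suppose $H \ne C$.
Then $\vert H \vert$ is composite, and $(u,v)$ has a child~$x$.
Averaging over $H$ gives
$$
\frac{1}{\vert H \vert} \sum_{h \in H} m_{hx}
\ = \
\lambda_x m_u + (1-\lambda_x) m_v
\ \in \
S.
$$
As $S$ is a face of $B$, this forces $m_x \in S \subseteq M_\RR^H$.
But the component of $m_x$ in $W_H \otimes \RR$ is $w_x \ne 0$,
a contradiction.
\end{proof}

It remains to arrange the twisting.
We use weak approximation in the following form.
Given a finite-dimensional affine space over $\QQ$, a non-empty subset
open for the real topology and, for finitely many primes $p$,
a non-empty subset open for the $p$-adic topology, all these subsets
have a point in common.

\begin{proposition}
\label{prop:arith}
There is a realization of $V$ with all $m_x \in M_\QQ$ such that, for
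every nested pair $(u,v)$ and every prime $p$ dividing
$\vert G \vert$, we have
$$
m_u - m_v \ \in \ \Omega_p(G_u).
$$
\end{proposition}

\begin{proof}
Number the $G$-orbits of $V$ in such a way that the orders of the
stabilizers do not increase.
We define the realization orbit by orbit, keeping the required
property for all nested pairs defined so far.
Let $x$ represent the next orbit and set $K := G_x$.

If $x$ is a root, put $b := 0$ and $U := M_\QQ$.
If $x$ is a child of $(u,v)$, then $u$ and $v$ have larger stabilizers
than $x$.
So $m_u$ and $m_v$ are already defined, and we put
$$
b \ := \ m_v,
\qquad\qquad
U \ := \ \QQ(m_u-m_v) \oplus W_{G_u}.
$$
In both cases, $U$ is $K$-invariant, satisfies $U^K \ne 0$ and is
$C$-twisted for every prime subgroup $C \subseteq K$.
For a root, this is Lemma~\ref{lem:torus}.
For a child, it follows from $K \subseteq G_u$ and the property
already established for $(u,v)$.

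We choose $m_x$ in the affine space $b + U^K$.
Its points correspond bijectively to the rational values of the
parameters in Definition~\ref{def:realization}, with $w_x$ fixed
by~$K$.
Since $q_x$ is $K$-fixed, the inequalities of that definition describe
a non-empty subset of $b+U^K$ which is open for the real topology.

Let $V_x$ be the finite set of elements $y$ of the earlier orbits with
$K \subseteq G_y$.
For a prime $p$ dividing $\vert G \vert$, consider
$$
\{m \in b + U^K; \ m - m_y \in \Omega_p(K)
\text{ for all } y \in V_x\}.
$$
This set is $p$-adically open by Proposition~\ref{prop:omega}~(i).
To see that it is non-empty, take $z \in U^K \cap \Omega_p(K)$ from
Proposition~\ref{prop:omega}~(ii).
For large $j$ and all $y \in V_x$, openness gives
$$
(b + p^{-j}z) - m_y
\ = \
p^{-j} \bigl( z + p^j(b-m_y) \bigr)
\ \in \
\Omega_p(K).
$$

Weak approximation now yields a point $m_x \in b+U^K$ satisfying the
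real condition and all the $p$-adic ones.
Set $m_{gx} := gm_x$.
By equivariance, the required property holds for all nested pairs
$(gx,y)$ with $y$ in an earlier orbit.
If $(y,gx)$ is nested for such a $y$, then $G_y = G_{gx}$ by our
numbering.
Then $(gx,y)$ is nested as well, and the property follows by changing
the sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
Take the torus of Construction~\ref{constr:torus} in dimension $n$,
and let $B$ be the polytope of a realization as in
Proposition~\ref{prop:arith}.
We check the assumptions of Proposition~\ref{prop:criterion} for a
subgroup $C$ of prime order $p$.
The first one holds by Lemma~\ref{lem:torus}~(iii) and
Proposition~\ref{prop:edges}.
Moreover, any edge of $B^C$ is of the form $[m_u,m_v]$ with $(u,v)$
nested and $G_u = C$.
Thus $m_u-m_v \in \Omega_p(C)$, which says that
$$
\QQ(m_u-m_v) \oplus W_C
$$
contains a $C$-twisted vector.
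Being fixed by $C$, this vector lies in $\QQ(m_u-m_v)$.
So the second assumption holds too, and $Z := Z(B)$ is as wanted.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
We may assume $G \ne 1$.
It suffices to find a $G$-fixed vertex of the polytope $B$ from the
preceding proof, as the corresponding affine chart of $Z(B)$ is then
as claimed.
Choose $0 \ne \xi \in M_\RR^G$ taking distinct values at the distinct
$G$-fixed points among the $m_x$, and consider the elements $x \in V$
with $\delta_x(\xi) = 0$.

Any root among them is $G$-fixed by Lemmas~\ref{lem:active}
and~\ref{lem:cones}~(i).
Hence all these roots give the same point of $B$.
Suppose that there are also children among them, and take one, say a
child $x$ of $(u,v)$, with $\vert G_x \vert$ maximal.
From $\bangle{w_x,\xi} = 0$ we get
$\delta_u(\xi) = \delta_v(\xi) = 0$.
So $u$ and $v$ are roots and $m_u = m_v$, which is excluded by
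Proposition~\ref{prop:arith}.
Thus $\xi$ takes its maximum on $B$ at a single $G$-fixed point.
\end{proof}

\section{Invariant non-degenerate hypersurfaces}

We now pass from the ambient variety to the hypersurface and prove
Theorem~\ref{thm:hypersurface}.
Afterwards we explain why the singularities in
Theorem~\ref{thm:ambient} cannot be avoided.

\begin{reminder}
\label{rem:nondeg}
Let $f \in \CC[M]$ have a full-dimensional Newton polytope~$B$.
For a face $F$ of $B$, let $f_F$ be the sum of the terms of $f$ with
exponents in~$F$.
One calls $f$ \emph{non-degenerate} if, for every $F$, the
differential of $f_F$ vanishes at no zero of $f_F$ in~$\TT$.
Suppose that this holds, and let $Z'$ be the toric variety of a regular
fan refining the normal fan of~$B$.
Then the closure $Y' \subseteq Z'$ of $V(f) \subseteq \TT$ is smooth
and transversal to the torus orbits.
It meets precisely those orbits whose cones are contained in the
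normal cone of an edge of $B$.
See~\cite{Kh} and~\cite[Thms.~4.2 and~4.4]{HMW}.
\end{reminder}

\begin{reminder}
\label{rem:lefschetz}
Let $X$ be a smooth connected variety of dimension at least three and
$\varphi \colon X \to \PP^r$ a morphism with finite fibers.
Then the preimage of a general hyperplane is connected, and its
inclusion into $X$ induces an isomorphism of fundamental groups;
see~\cite[Part~II, Sec.~1.1]{GM}.
\end{reminder}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurface}]
Write $n = n_1+n_2$ with $n_i \ge \vert G \vert^3$.
The proof of Theorem~\ref{thm:ambient} provides invariant polytopes
$B_1$ and $B_2$ of these dimensions.
After dilating, their vertices lie in the respective lattices $M_1$
and $M_2$.
Set
$$
M := M_1 \oplus M_2,
\qquad
B := B_1 \times B_2,
\qquad
Z := Z(B) = Z(B_1) \times Z(B_2).
$$
The diagonal action of $G$ on $Z$ is again free outside the torus
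fixed points.

The polytope $B$ defines a $G$-invariant, ample and base point free
divisor $D$ on~$Z$.
The sections of $kD$ are the Laurent polynomials with exponents in
$kB$.
Let $\Lambda$ be the space of $G$-invariant sections of
$\vert G \vert D$.
Given $z \in Z$, choose a section $s$ of $D$ having no zero on the
orbit $Gz$.
Then the product of all $g \cdot s$, where $g \in G$, belongs to
$\Lambda$ and does not vanish at~$z$.
Thus $\Lambda$ is base point free and, $D$ being ample, it defines a
finite morphism from $Z$ to a projective space.

Take a general $f \in \Lambda$.
As a section, it vanishes at no torus fixed point.
Hence its Newton polytope is $\vert G \vert B$, and $G$ acts freely on
its zero set $Y \subseteq Z$.
Bertini's theorem, applied to each of the finitely many torus orbits,
shows that $f$ is non-degenerate.

Let $Z' \to Z$ be a functorial resolution of
singularities~\cite[Thm.~3.36 and Prop.~3.9.1]{Ko}.
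It is projective, it is an isomorphism over $\TT$, and the actions of
$\TT$ and $G$ lift to it.
So $Z'$ is a smooth projective toric variety with a monomial
$G$-action, and its fan $\Sigma'$ refines the normal fan of $B$.
By Reminder~\ref{rem:nondeg}, the closure $Y' \subseteq Z'$ of $V(f)$
is smooth.
It maps equivariantly to $Y$, and therefore $G$ acts freely on~$Y'$.

We show that $Y'$ is simply connected.
By Reminder~\ref{rem:lefschetz}, the dense open subset
$V(f) \subseteq Y'$ is connected and has fundamental group
$\pi_1(\TT) = N$.
As $Y'$ is smooth, we obtain a surjection
$$
\psi \colon N \ = \ N_1 \oplus N_2 \ \to \ \pi_1(Y').
$$
Let $\tau$ be the normal cone of an edge of $B$ and
$\varrho \in \Sigma'$ a ray contained in $\tau$.
Then $Y'$ meets the orbit of $\varrho$ transversally.
At a point of intersection, take a small disc in $Y'$ transversal to
this orbit.
Its boundary is a loop in $V(f)$ representing the primitive generator
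of $\varrho$ in $N$.
So this generator lies in $\ker(\psi)$.
Since $\Sigma'$ subdivides $\tau$ into regular cones, $\ker(\psi)$
contains all lattice points of the linear span of $\tau$.
For an edge of $B$ parallel to $M_1$, these include $N_2$, and for an
edge parallel to $M_2$, they include $N_1$.
Thus $\psi$ is trivial, and so is $\pi_1(Y')$.
\end{proof}

The last statement is a routine application of the holomorphic
Lefschetz formula.
It applies in particular to smooth projective toric varieties.

\begin{proposition}
\label{prop:smooth}
Let $p \ne q$ be primes, and let $\ZZ/p\ZZ \times (\ZZ/q\ZZ)^2$ act on
a smooth connected projective variety $Z$ of positive dimension with
$H^i(Z,\mathcal{O}_Z) = 0$ for all $i > 0$.
Then the non-free locus has positive dimension.
In particular, it meets every effective ample divisor.
\end{proposition}

\begin{proof}
Suppose that the non-free locus is finite.
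Let $g$ generate the first factor and let $A$ be the second one.
If $A$ fixed a point $z$, then some non-trivial element of $A$ would
fix a non-zero tangent vector at $z$ and hence a curve through $z$.
So all $A$-orbits have cardinality divisible by $q$.
The holomorphic Lefschetz formula~\cite{AB} gives
$$
1
\ = \
\sum_{g \cdot z = z} \frac{1}{\det(1 - d_zg)}.
$$
The summands lie in the ring $R := \ZZ[\zeta_p,1/p]$, and they are
constant along $A$-orbits.
We obtain $1 \in qR$, which is absurd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~F.~Atiyah and R.~Bott,
\emph{A Lefschetz fixed point formula for elliptic complexes. II. Applications},
Ann. of Math. (2) \textbf{88} (1968), 451--491.

\bibitem{AK}
L.~Auslander and M.~Kuranishi,
\emph{On the holonomy group of locally Euclidean spaces},
Ann. of Math. (2) \textbf{65} (1957), 411--415.

\bibitem{BK}
V.~Batyrev and M.~Kreuzer,
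\emph{Integral cohomology and mirror symmetry for Calabi--Yau 3-folds},
Mirror symmetry V, AMS/IP Stud. Adv. Math. \textbf{38},
Amer. Math. Soc., 2006, 255--270.

\bibitem{BLS}
A.~P.~Braun, A.~Lukas and C.~Sun,
\emph{Discrete symmetries of Calabi--Yau hypersurfaces in toric four-folds},
Comm. Math. Phys. \textbf{360} (2018), 935--984.

\bibitem{Br}
V.~Braun,
\emph{The 24-cell and Calabi--Yau threefolds with Hodge numbers $(1,1)$},
J. High Energy Phys. (2012), no.~5, 101.

\bibitem{CLS}
D.~A.~Cox, J.~B.~Little and H.~K.~Schenck,
\emph{Toric varieties},
Grad. Stud. Math. \textbf{124}, Amer. Math. Soc., 2011.

\bibitem{Ed}
A.~L.~Edmonds,
\emph{Pseudofree group actions on spheres},
Proc. Amer. Math. Soc. \textbf{138} (2010), 2203--2208.

\bibitem{GM}
M.~Goresky and R.~MacPherson,
\emph{Stratified Morse theory},
Ergeb. Math. Grenzgeb. (3) \textbf{14}, Springer, 1988.

\bibitem{HMW}
J.~Hausen, C.~Mauz and M.~Wrobel,
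\emph{The anticanonical complex for non-degenerate toric complete intersections},
arXiv preprint, 2020.

\bibitem{HS}
H.~Hiller and C.-H.~Sah,
\emph{Holonomy of flat manifolds with $b_1=0$},
Quart. J. Math. Oxford (2) \textbf{37} (1986), 177--187.

\bibitem{Kh}
A.~G.~Khovanskii,
\emph{Newton polyhedra and toroidal varieties},
Funct. Anal. Appl. \textbf{11} (1977), 289--296.

\bibitem{Ko}
J.~Koll\'ar,
\emph{Lectures on resolution of singularities},
Ann. of Math. Stud. \textbf{166}, Princeton Univ. Press, 2007.

\bibitem{Ku}
R.~S.~Kulkarni,
\emph{Pseudofree actions and Hurwitz's $84(g-1)$ theorem},
Math. Ann. \textbf{261} (1982), 209--226.

\bibitem{Se}
J.-P.~Serre,
\emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$},
Symposium internacional de topolog\'{\i}a algebraica,
Mexico City, 1958, 24--53.

\bibitem{Wo}
J.~A.~Wolf,
\emph{Spaces of constant curvature},
6th ed., AMS Chelsea, 2011.

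\bibitem{Zh}
D.-Q.~Zhang,
\emph{Automorphisms of finite order on rational surfaces},
J. Algebra \textbf{238} (2001), 560--589.

\end{thebibliography}

\end{document}
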